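# On the exact low-temperature magnetization of two-dimensional ferromagnets with an impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Heisenberg ferromagnet with one substitutional impurity is treated rigorously at low temperatures, for arbitrary spins and without decoupling. In a weak field the disturbance of the host magnetization is found in closed form. It spreads over the thermal length, has a $T/R^2$ tail beyond it, and carries a moment proportional to the thermal demagnetization of the host. For arbitrarily small field and easy-axis anisotropy, the impurity magnetization and the impurity-host correlation function are found for both signs of a weak coupling. They are governed by a Brillouin function of the saturated exchange field, whatever the degree of long-range order.

## I. Introduction

Impurities are local probes of the strong short-range order in layered magnets. Irkhin, Katanin and Katsnelson [1] studied them in two dimensions (2D) by the self-consistent spin-wave theory. From numerical solutions they found that the magnetization of a weakly coupled impurity drops sharply at $T\sim J'$, where $J'$ is its exchange with the host, and that its correlation with the neighbors drops too. They also found that the disturbance of a ferromagnetic host extends over only about four coordination spheres. Other treatments of the ferromagnetic host use linear spin waves [2], a molecular field [3] or the Tyablikov decoupling [4]. None of them bounds the terms it neglects. Later work has concentrated on antiferromagnetic hosts, where the impurity is pictured as following the slow motion of the local order parameter [5].

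Rigorous results are available for ideal crystals. The spin-wave free energy was established in three dimensions in Ref. [6], and in 2D by Napiórkowski and Seiringer [7] and Klippel [8]. Spontaneous magnetization and Bloch's law have recently been proved in three dimensions [9]. The 2D results concern the free energy per site, to which a single impurity does not contribute.

In this paper the finite-temperature results of Ref. [1] for the ferromagnetic host are replaced by asymptotically exact formulas. Section II treats fields comparable with $T$ and determines the magnetization at every site with an error of nearly $T^{5/2}$. This resolves the whole impurity cloud, Eqs. (19)–(22). Section III treats all smaller fields and weak anisotropy, where the magnon density need not be small, and leads to Eq. (31). We know of no earlier proof of either result.

## II. Ferromagnetic impurity in ferromagnetic host

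On a periodic square lattice we take

$$
\mathcal H=\mathcal H_{ex}+H\sum_x n_x-D\sum_x(S^z_x)^2-\eta\sum_{\langle xy\rangle}S^z_xS^z_y,\qquad
\mathcal H_{ex}=\sum_{\langle xy\rangle}J_{xy}(S_xS_y-\mathbf S_x\cdot\mathbf S_y).\tag{1}
$$

Here $n_x=S_x-S^z_x$. The spin is $S'$ at the origin and $S$ elsewhere, and $J_{xy}$ equals $J'$ on the four impurity bonds and $J$ on the others. We put $J=1$ in the derivations and write $\beta=1/T$ and $\overline S_x=\langle S_x^z\rangle$. The magnetization of the ideal crystal is $\overline S$.

Each spin is represented as a symmetrized sum of $2S_x$ spins 1/2, called slots [10]. With $\tau_{uv}$ the transposition of two slots,

$$
\mathcal H_{ex}=\sum J_{uv}\,q_{uv},\qquad q_{uv}=\tfrac12(1-\tau_{uv})=\tfrac14-\mathbf s_u\cdot\mathbf s_v .
$$

For $J'\ge0$, the operator $e^{-\beta\mathcal H_{ex}}$ is the mean permutation produced by Poisson transpositions with rates $J_{uv}/2$. Symmetrization adds a uniform permutation within each site at time $\beta$.

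We need two general inequalities. Factorizing $\tau_{uv}$ along a path of $m$ bonds gives [6]

$$
q_{uv}\le4m\sum_{e\in\text{path}}q_e .\tag{2}
$$

For any matrix $X$, the Trotter formula and Hölder's inequality give

$$
\|e^{-X}\|_1\le\operatorname{Tr}e^{-(X+X^\dagger)/2}.\tag{3}
$$

In this section $D=\eta=0$. Reference [1] replaces the anisotropy by a field $H_A$, so our $H$ corresponds to its $H+H_A$. We fix $S'$ and $J'>0$, and allow the vacancy $S'=0$. We assume

$$
T^{1+\delta}\le H\le T^{1-\delta},\qquad T\to0,\tag{4}
$$

with $\delta>0$ fixed and sufficiently small. The notation $X\prec Y$, or $X=O_*(Y)$, means $|X|\le\text{const}\cdot T^{-C\delta}Y$ with $C$ independent of $\delta$. The sign $\lesssim$ denotes an inequality up to a constant factor. We first evaluate linear spin-wave theory and then bound its error.

### A. Scattering of one magnon

The one-magnon operator $\mathcal L\psi(x)=\sum_yJ_{xy}S_y[\psi(x)-\psi(y)]$ is self-adjoint with weights $S_x/S$. Let $\varphi_k,\lambda_k$ be its normalized modes and $G=\sum_k\varphi_k\varphi_k/(\lambda_k-\zeta)$ its Green's function. The linear theory gives the occupation $n^0_x=(S_x/S)\rho(x,x)$, where

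$$
\rho(x,y)=\sum_kN_B(\lambda_k+H)\varphi_k(x)\varphi_k(y)=-\int_\Gamma\frac{d\zeta}{2\pi i}N_B(\zeta+H)G(x,y;\zeta).\tag{5}
$$

Here $N_B$ is the Bose function, and $\Gamma$ is the wedge $\zeta=-3H/4+se^{\pm i\pi/4}$ around the spectrum. On $\Gamma$ we have $|\lambda-\zeta|\gtrsim\lambda+H$ for $\lambda\geq0$, and $|N_B|\lesssim\beta^\delta e^{-\beta s/2}$. Thus only $\zeta\prec T$ matters, and the integration contributes a factor $O_*(T)$. Terms independent of $\zeta$ integrate to zero.

On the infinite ideal lattice $G=g(x-y)$, the Fourier transform of $(\epsilon_k-\zeta)^{-1}$ with $\epsilon_k=2S(2-\cos k_1-\cos k_2)$. Put

$$
\sigma=S'/S,\qquad\kappa=J'S'/JS,\qquad\omega_0=4J'S.
$$

We eliminate $\psi(0)$ from the quadratic forms of $\mathcal L-\zeta$ for both the impure and the ideal crystal. As usual [2], their difference is $\sum_au_a\psi_a^2$. Here $\psi_s$ is the mean of $\psi$ over the four neighbors, $\psi_{p_1},\psi_{p_2},\psi_d$ are the normalized $p$ and $d$ combinations, and

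$$
u_s=\zeta\Big[\frac{4S}{4S-\zeta}-\frac{\sigma\omega_0}{\omega_0-\zeta}\Big],\qquad u_p=u_d=S(\kappa-1).
$$

The channels decouple by symmetry. For $R=|x|\ge1$,

$$
G(x,x)-g(0)=-\sum_at_av_a(x)^2,\qquad t_a=\frac{u_a}{1+u_a\gamma_a},\tag{6}
$$

where $v_a(x)$ is the combination $a$ of $g(x-\cdot)$ and $\gamma_a$ is the diagonal element of $g$ in channel $a$.

At $\zeta=0$ these quantities involve the lattice potential kernel $a(x)$. It satisfies [11] $\Delta a=\delta_0$, $a(1,1)=1/\pi$, $a(2,0)=1-2/\pi$, and

$$
a(x)=\frac{\ln|x|}{2\pi}+\text{const}+O(|x|^{-2}).\tag{7}
$$

Hence $S\gamma_p=1-2/\pi+O_*(T)$ and $S\gamma_d=4/\pi-1+O_*(T)$. The denominators in (6) therefore stay away from zero, and $2t_p=S\alpha+O_*(T)$ with

$$
\alpha=\frac{2\pi(\kappa-1)}{2+(\pi-2)\kappa}.\tag{8}
$$

We compare each channel with the continuum function $g_c=K_0(QR)/2\pi S$, where $Q^2=-\zeta/S$.

- In the $s$ channel, $t_s=(1-\sigma)\zeta+O_*(T^2)$ and $v_s=(1-\zeta/4S)g\prec1$. Also $g-g_c=O(1/R)$. Indeed, the Fourier integrands of $x_jg$ and $x_jg_c$ differ by $O(1/|k|)$ inside the Brillouin zone and by $O(|k|^{-3})$ outside it.

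- In the $p$ channel,
$$
v_{p_j}-v_{p_j}\big|_{\zeta=0}=\sqrt2\,\zeta\int\frac{d^2k}{(2\pi)^2}\frac{\sin k_j\,\sin(k\cdot x)}{\epsilon_k(\epsilon_k-\zeta)}\prec\min(TR,T^{1/2}).
$$
The same comparison of integrands shows that this differs from its continuum value by $O_*(T)$. By (7), the static part is $O(1/R)$ and differs from its continuum value by $O(R^{-2})$.

- In the $d$ channel, the static part of $v_d$ is $O(R^{-2})$, and the remainder is $O_*(T)$.

Up to terms independent of $\zeta$, the right side of (6) is therefore $O_*(T)$, and it equals

$$
-(1-\sigma)\zeta g_c^2-S\alpha(\nabla g_c)^2+O_*(T/R+T^{3/2}).
$$

At the impurity,

$$
G(0,0)=\frac{\gamma_s}{(1-\zeta/\omega_0)^2(1+u_s\gamma_s)}+\frac1{\sigma(\omega_0-\zeta)}=g(0)+\text{const}+O_*(T).
$$

Let $\rho_{id}$ be the value of $\rho(x,x)$ in the ideal crystal. Inserting these expressions in (5) gives

$$
\rho(x,x)-\rho_{id}\prec T^2\quad\text{for all }x,\qquad
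\rho(x,x)-\rho_{id}=-f(R)+O_*(T^2/R+T^{5/2})\quad\text{for }R\ge1,\tag{9}
$$

where

$$
f(R)=-\int_\Gamma\frac{d\zeta}{2\pi i}N_B(\zeta+H)\frac{Q^2}{4\pi^2S}\big[\alpha K_1^2(QR)+(\sigma-1)K_0^2(QR)\big].\tag{10}
$$

### B. Reduction to a small sample

Put $L=\lceil\beta^{1/2+5\delta}\rceil$. We show that if two samples agree within a distance $d\ge L/4$ of $x$, their values of $\langle n_x\rangle$ differ by at most

$$
\text{const}\cdot\exp[-c(d/\sqrt\beta)^{1/5}].\tag{11}
$$

Give each slot its own fugacity $z_u$. Then

$$
Z=\operatorname{Tr}\Big(\prod_uz_u^{n_u}e^{-\beta\mathcal H_{ex}}\Big)=\sum_Ap(A)\prod_{u\in A}z_u,
$$

where $p(A)$ is the probability that the random permutation maps the set $A$ onto itself. By Asano's form of the Lee–Yang theorem [12], $Z\neq0$ when all $|z_u|<1$. Since $Z$ is linear in $z_u$, this gives $|\langle n_u\rangle|\le|z|/(1-|z|)$ when all fugacities equal $z$.

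The coefficient of $z^k$ in $\langle n_u\rangle$ is thus $O(k)$. At $z=e^{-\beta H}$, the terms with $k>M=(d/\sqrt\beta)^{2/5}$ sum to no more than (11), because $M\gtrsim\beta^{2\delta}$.

For $k\le M$, consider the coefficient of $z_{u_1}\cdots z_{u_k}$ in $\ln Z$. It is a sum of at most $k^{k+1}$ products of probabilities $p(A)$, with numerical factors bounded by one. It vanishes if $p$ factorizes between two groups of the points $u_i$.

The line of a single slot is a simple random walk away from the impurity. It travels a distance $l$ in time $\beta$ with probability $O(e^{-cl/\sqrt\beta})$. Points of diameter $l$ split into two groups at least $l/k$ apart. Unless some line travels a third of that distance, the two groups are moved by independent transpositions.

Sets of diameter $l\ge d/2$ containing $u$ therefore contribute at most

$$
\sum_{l\ge d/2}(Ckl)^{2k+2}e^{-cl/k\sqrt\beta}\lesssim e^{-c'M^{3/2}}.
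$$

For smaller sets the two samples give the same coefficients with the same accuracy. This proves (11), and with it the existence of the thermodynamic limit. The bound also holds for $n_x^0$, which is the sum over $k$ of $z^k$ times a return probability at time $k\beta$.

It now suffices to study a torus of side $L$, with or without the impurity. The first estimate in (9) holds there too.

### C. Interaction of magnons

Add a probe, $\mathcal H_t=\mathcal H+tn_{x_0}$, with $x_0$ arbitrary and $|t|\le T^{1/2}$. Let $\mathcal H^0_t$ be the free Bose Hamiltonian with one-particle operator $\mathcal L_t+H$, where $\mathcal L_t$ includes the probe. We compare the partition functions $Z(t)$ and $Z^0(t)$.

*Preliminary bounds.* Effective resistances on the torus are $O(\ln L)$, even with the impurity and one further slot removed. Hence any function $F$ on it obeys

$$
\max|F|^2\lesssim L^{-2}\sum|F|^2+\ln L\sum|\nabla F|^2.\tag{12}
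$$

Apply this to $F(u)=\|n_u\psi\|$, whose gradient is bounded by $2\|q_{uv}\psi\|$. Then apply it to $\|n_un_v\psi\|$ with slot $v$ removed, and sum over $v$. In the sector with $N$ magnons we obtain

$$
n_x\lesssim N/L^2+\ln L\,\mathcal H_{ex},\qquad P\lesssim N^2/L^2+N\ln L\,\mathcal H_{ex},\tag{13}
$$

where $P$ counts pairs of magnons at distance at most one. For the ideal crystal the second bound is due to Klippel [8]. The first implies $\mathcal H_t\ge\mathcal H/2$, and likewise for $\mathcal H_t^0$.

Next we discard high energies, following Ref. [6]. Drop the impurity bonds and cut the torus into rectangles of side $l\sim c(\beta/\ln\beta)^{1/2}$. Summing (2) over all pairs in a rectangle shows that a multiplet with spin $k$ below the maximum has energy $\gtrsim k/l^2$. There are at most $(Cl^2)^k$ such multiplets, and the field factor of each is $O(\beta^\delta)$. For small $c$ this gives

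$$
\ln\operatorname{Tr}e^{-\beta\mathcal H/4}\lesssim\beta^{10\delta}\ln^2\beta.
$$

The free bosons obey the same bound, since a defect of finite rank leaves $O(1+L^2\lambda)$ modes below $\lambda$. In both systems, energies above $E=T^{1-12\delta}$ contribute less than any power of $T$. We may thus assume $N\le2E/H\prec1$.

There are $O_*(1)$ modes of $\mathcal L_t$ with energy $O_*(T)$, and they satisfy

$$
\varphi_k\prec T^{1/2},\qquad\nabla\varphi_k\prec T.\tag{14}
$$

The first bound follows from (12). For the second, write $\nabla_e\varphi_k$ as the scalar product of $\mathcal L\varphi_k$ with the potential $v$ of a unit dipole on the bond $e$. This potential has bounded Dirichlet energy, hence bounded gradients. It therefore solves the ideal Poisson equation with at most five bounded dipoles, and Fourier transformation gives $\max|v|\lesssim1$ and $\|v\|_2^2\lesssim\ln L$. The eigenvalue equation now yields $|\nabla_e\varphi_k|\lesssim|\lambda_k|\,\|v\|_2+|t\varphi_k(x_0)|\prec T$.

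*Comparison of the spectra.* We use Dyson's representation [13]. A symmetric function $\psi(x_1,\dots,x_N)$ is mapped to the spin state

$$
U\psi=[N!(2S)^N]^{-1/2}\sum\psi\,S^-_{x_1}\cdots S^-_{x_N}|0\rangle .
$$

The operator $U^\dagger U$ is multiplicative, and $1-U^\dagger U$ lies between zero and the number of coinciding pairs. A magnon hops from $x$ to $y$ at rate $J_{xy}(S_y-n_y/2)$. Hence, exactly,

$$
\mathcal H_tU=U(\mathcal H^0_t+W),\qquad
W\psi=\tfrac12\sum_{i<j}J_{x_ix_j}\big[\psi|_{x_i\to x_j}+\psi|_{x_j\to x_i}-2\psi\big].\tag{15}
$$

By the symmetry of $\psi$, the bracket is a mixed difference $\nabla^{(i)}\nabla^{(j)}\psi$ across one bond.

Let $\Pi$ project onto $\mathcal H^0_t\le E'=T^{1-C_1\delta}$, and put $\Phi=U\Pi$. For a sufficiently large absolute constant $C_1$, the range of $\Phi$ misses no low-lying state. To see this, take a normalized spin state with $\langle\mathcal H_t\rangle\le4E$. Let $\tilde\psi$ be its wave function, set to zero whenever two positions coincide. By (13), the discarded weight and the added kinetic energy are both $\lesssim\langle P\rangle\prec T$. So $\langle\tilde\psi,\mathcal H_t^0\tilde\psi\rangle\prec T$, with an exponent independent of $C_1$. For large $C_1$ the state is then within distance $1/2$ of $U\Pi\tilde\psi$. Consequently,

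$$
\mathcal H_t\ge4E\quad\text{as a form on }(\operatorname{ran}\Phi)^\perp.\tag{16}
$$

On $\operatorname{ran}\Pi$, by (14), each fixed coordinate contributes a factor $T^{1/2}$ to the norm of a wave function. Each gradient contributes another such factor, and each sum over a site contributes $L^2\prec T^{-1}$. This gives

$$
\|\Phi^\dagger\Phi-\Pi\|\prec T,\quad\|W\Pi\|\prec T^{3/2},\quad\|\Pi W\Pi\|\prec T^2,\quad\|\Pi(1-U^\dagger U)W\Pi\|\prec T^3.\tag{17}
$$

The last expression needs an adjacent pair and a different, coinciding pair. Three particles give $L^2T^{3/2}T^{5/2}$, and four give $L^4T^2T^3$.

The function $W\psi$ is supported where $P\ge1$, and (13) gives $P\prec\mathcal H_t+T$. So for $\chi\perp\operatorname{ran}\Phi$ and $\psi\in\operatorname{ran}\Pi$,

$$
2|\langle\chi,\mathcal H_t\Phi\psi\rangle|=2|\langle\chi,UW\psi\rangle|\le\tfrac14\langle\chi,(\mathcal H_t+T)\chi\rangle+O_*(T^3)\|\psi\|^2 .
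$$

By (16) and the min-max principle, the eigenvalues of $\mathcal H_t$ below $E$ agree within $O_*(T^3)$ with those of its compression to $\operatorname{ran}\Phi$. By (15) and (17), this compression is similar to

$$
(\Phi^\dagger\Phi)^{-1}\Phi^\dagger\mathcal H_t\Phi=\mathcal H^0_t+\Pi W\Pi+O_*(T^3).
$$

We expand its exponential to first order, bound the remainder by Hölder's inequality, and remove the cutoffs. The result is

$$
Z(t)/Z^0(t)=1-\beta\langle W\rangle^0_t+O_*(T^2).
$$

*The first-order term.* Let $\rho_t$ be (5) in the presence of the probe. Wick's theorem gives

$$
|\langle W\rangle_t^0|\lesssim\sum_{\langle xy\rangle}|\rho_t(x,x)-\rho_t(x,y)|\,|\rho_t(y,y)-\rho_t(x,y)|.
$$

By (14), each factor equals $\frac12|\rho_t(x,x)-\rho_t(y,y)|+O_*(T^2)$. At $t=0$, Eq. (9) shows that the gradient of $\rho(x,x)$ has $\ell^2$ norm $O_*(LT^2)=O_*(T^{3/2})$.

The probe changes $G(x,x)$ by $O(t)\,G(x,x_0)^2$. Equation (12) gives $(\mathcal L+T)^{-1}(x_0,x_0)\prec1$. Since $|\lambda-\zeta|\gtrsim\lambda+H$, the spectral theorem then gives $\|\nabla G(\cdot,x_0)\|_2^2+T\|G(\cdot,x_0)\|_2^2\prec1$. Using (12) again, $\max|G(\cdot,x_0)|\prec1$. The probe thus adds only $O_*(tT)=O_*(T^{3/2})$ to the norm of the gradient of $\rho(x,x)$. Hence $\langle W\rangle^0_t\prec T^3$, and

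$$
Z(t)/Z^0(t)=1+O_*(T^2)\qquad\text{for real }|t|\le T^{1/2}.\tag{18}
$$

*Differentiation.* Consider the analytic function $F(t)=[Z(t)-Z^0(t)]/Z^0(0)$. By (14) the free occupation of $x_0$ is $O_*(T)$, so $Z^0(t)/Z^0(0)$ is bounded for real $|t|\le T^{1/2}$. By (3) and (18), $F$ is bounded in the complex disk $|t|\le T^{1/2}$ and is $O_*(T^2)$ on its real diameter.

On the disk of half this radius, $F$ agrees within $T^2$ with its Taylor polynomial of degree $O(\ln\beta)$. Bernstein's inequality for this polynomial gives $F'(0)\prec T^{3/2}$. Since $\langle n_{x_0}\rangle=-T\,\partial_t\ln Z$, we conclude that

$$
\langle n_x\rangle=n_x^0+O_*(T^{5/2})
$$

at every site, for both the impure and the ideal crystal.

### D. Magnetization distribution

We combine the last estimate with (9) and deform $\Gamma$ onto the poles of $N_B$. Under condition (4), in the thermodynamic limit and uniformly in $R=|x|\ge1$,

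$$
\overline S_x-\overline S=\frac{T}{4\pi^2JS}\sum_{n=-\infty}^{\infty}Q_n^2\Big[\alpha K_1^2(Q_nR)+\Big(\frac{S'}S-1\Big)K_0^2(Q_nR)\Big]+O_*\Big(\frac{T^2}R+T^{5/2}\Big).\tag{19}
$$

Here $Q_n^2=(H+2\pi inT)/JS$ with $\operatorname{Re}Q_n>0$, and $\alpha$ is given by (8). At the impurity itself,

$$
\overline S_0=(S'/S)\,\overline S+O_*(T^2).\tag{20}
$$

At the thermal length $R\sim\sqrt{JS/T}$, the sum in (19) is of order $T^2$ and the error is smaller by nearly $T^{1/2}$. For $\sqrt{JS/T}\ll R\ll\sqrt{JS/H}$, only the $K_1$ term with $n=0$ survives:

$$
\overline S_x-\overline S=\frac{[\alpha+o(1)]\,T}{4\pi^2JS\,R^2}.\tag{21}
$$

The host is depleted if $J'S'<JS$ and enhanced if $J'S'>JS$. For a vacancy $\alpha=-\pi$, the coefficient known from the conductivity of the site-diluted lattice [14], and the tail is $-T/4\pi JSR^2$.

Finally we sum over sites. Those with $R>L$ are negligible by (11), and the errors in (19) add up to $O_*(T^{3/2})$. Since $f\prec T^2$ and $f'\prec T^2/R$, the sum of $f$ may be replaced by its integral with the same accuracy.

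In (10), the integral of $Q^2K_0^2$ over the plane equals $\pi$ and drops out. The integral of $Q^2K_1^2$ outside a small disk is $-\pi\ln Q^2$, up to a term independent of $\zeta$. This reproduces the $\zeta$ dependence of $g(0)=-\ln Q^2/4\pi S+\text{const}+O_*(T)$. Thus $\int f\,d^2R=\alpha\rho_{id}+O_*(T^2)$. Adding (20), the total change of the moment is

$$
\delta M=(S'-S)\frac{\overline S}S+\alpha\,(S-\overline S)+O_*(T^{3/2}),\qquad
S-\overline S=-\frac{T\ln(1-e^{-H/T})}{4\pi JS}+O_*(T^2).\tag{22}
$$

This extends the ground-state value $S'-S$ of Ref. [1] to finite temperatures. The short range of the disturbance reported there was obtained at $T=0.3J$, where the thermal length is about one lattice spacing. It does not persist at low temperatures. For $H\lesssim T$ and $\alpha\ne0$, any fixed number of coordination spheres holds a vanishing fraction of the moment $\alpha(S-\overline S)$ of the cloud.

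## III. Impurity with either sign of coupling in a nearly isotropic host

We now keep the anisotropy in (1) and assume

$$
T\to0,\qquad 0\le H,D,\eta=o(T),\qquad J'\ge-o(1).\tag{23}
$$

The coupling $J'$ may depend on $T$. All ferromagnetic couplings and all weak antiferromagnetic ones are included, in particular the crossover $|J'|\sim T$. The side of the lattice is at least $\beta$ and otherwise arbitrary.

There is no lower bound on the field, so the magnons need not be dilute. We show instead that the neighbors of the impurity are aligned with a large block, and that this block moves slowly. Put $r=T^{-2/5}$.

### A. Energy near the impurity

Let $B$ be the disk $|x|\le3r$. For two host sites, $q_{xy}$ refers to one slot at each. The first step is to prove

$$
\mathcal E=\sum_{\text{host bonds }e\subset B}\langle q_e\rangle\lesssim\frac1{\ln\beta}+\max(-J',0)\to0 .\tag{24}
$$

Suppose first that $J'\ge0$. Closing the lines of the slots periodically in time produces loops. The partition function is the average of a sum over up and down colorings of the loops [10]. Let $Z_\uparrow$ be the part of it in which $B$ is up at all times. Pinning of this kind is also used in Ref. [9].

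For given loops, the colors form an Ising ferromagnet in a nonnegative field. By the first Griffiths inequality, $k$ given loops are all up with probability at least $2^{-k}$.

Let $\mathcal A$ be the annulus $3r<|x|\le\ell=T^{-9/20}$. Let $X$ count the passages of lines through $\mathcal A$, from its exterior into $B$, during $[0,\beta]$. At most $C\ell^2+X$ loops meet $B$, so Jensen's inequality gives

$$
\ln(Z/Z_\uparrow)\le C\ell^2+\ln\mathbb E\,2^X,\tag{25}
$$

where $\mathbb E$ is the normalized average over colored loops.

To estimate $\mathbb E\,2^X$, attach a label 0 or 1 to each slot of $\mathcal A$, initially 0. A transposition $(uv)$ acts on the labels by a matrix $M_{uv}$:

- within $\mathcal A$, it exchanges the two labels;
- across the outer boundary, it acts as $M_{out}=|1\rangle(\langle0|+\langle1|)$;
- across the inner boundary, it acts as $M_{in}=|0\rangle(\langle0|+2\langle1|)$;
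- elsewhere, it acts as the identity.

Every passage then produces a factor 2. Hence $Z\,\mathbb E\,2^X$ is the spin trace of $e^{-\beta\mathcal K}$, taken from the initial labels and summed over the final ones, where

$$
\mathcal K=\tfrac12\sum J_{uv}(1-\tau_{uv}\otimes M_{uv})+(\mathcal H-\mathcal H_{ex}).
$$

Spins and labels are symmetrized jointly within each site. This projection commutes with $\mathcal K$ and with the transformation below.

Both $M_{out}$ and $M_{in}$ are idempotent. Conjugation by suitable matrices $g_{out}$ and $g_{in}$ therefore makes them orthogonal projections. By polar decomposition we may choose $g_{in}=e^{Y}g_{out}$ with $Y$ Hermitian.

In the spirit of the complex rotations of McBryan and Spencer [15], conjugate the labels at $x$ by $e^{\chi_xY}g_{out}$. Here $\chi$ interpolates logarithmically from 0 on the outer layer of $\mathcal A$ to 1 on the inner layer, so that $\sum(\nabla\chi)^2\lesssim1/\ln\beta$. An exchange of labels acquires the factor $e^{\nabla\chi\,Y}\otimes e^{-\nabla\chi\,Y}$. Its Hermitian part changes only by $O((\nabla\chi)^2)$.

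By (3),

$$
Z\,\mathbb E\,2^X\le e^{C\ell^2+C\beta/\ln\beta}\operatorname{Tr}e^{-\beta\mathcal K'},
$$

where $\mathcal K'$ has the form of $\mathcal K$, with every $M_{uv}$ an exchange, an orthogonal projection or the identity. The factor $e^{C\ell^2}$ covers the norms of the conjugating matrices and of the label vectors.

Expand the last trace in loops again. The product of label matrices has norm at most one, so its trace is at most $e^{C\ell^2}$. Thus $\operatorname{Tr}e^{-\beta\mathcal K'}\le e^{C\ell^2}Z$. Together with (25), this gives

$$
Z_\uparrow\le Z\le e^{C\beta/\ln\beta}Z_\uparrow,\tag{26}
$$

uniformly in the nonnegative couplings inside $B$.

Let $V$ be half the exchange energy of the host bonds in $B$. It annihilates the up state of $B$, so $\mathcal H$ and $\mathcal H-V$ have the same $Z_\uparrow$. The Peierls–Bogoliubov inequality and (26) give

$$
\beta\langle V\rangle\le\ln[Z(\mathcal H-V)/Z(\mathcal H)]\lesssim\beta/\ln\beta .
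$$

A negative $J'$ changes each $\ln Z$ by $O(\beta|J'|)$ from its value at $J'=0$. This proves (24).

### B. Alignment with a large block

Let $\mathbf m=\sum_yw_y\mathbf S_y/S$. The weights $w_y\ge0$ sum to one, are supported in $r\le|y|\le2r$, and satisfy $w\lesssim r^{-2}$ and $|\nabla w|\lesssim r^{-3}$. For a host site $x$ inside this ring, put

$$
u(x)=\sum_yw_y\langle q_{xy}\rangle=\tfrac14\big(1-\langle\mathbf S_x\cdot\mathbf m\rangle/S\big).
$$

We prove that $u\to0$ at the neighbors of the impurity. The energy bound alone does not suffice, because it allows a slow logarithmic twist. Spin conservation excludes such a twist, through the following inequality.

For Hermitian $X,Y$, with $c_X=\langle[X,[\mathcal H,X]]\rangle$,

$$
|\langle[\mathcal H,X]Y\rangle|\lesssim\sqrt{Tc_X}\,\|Y\|+\sqrt{c_Xc_Y}.\tag{27}
$$

To prove it, let $p_m$ be the Gibbs weights and $\omega=E_m-E_n$. The left side is $|\sum p_m\omega X_{mn}Y_{nm}|$, while $c_X=\sum|p_m-p_n||\omega||X_{mn}|^2$. Use $p_m\omega^2\lesssim T|p_m-p_n||\omega|$ for $|\omega|\le T$, and $p_m\lesssim|p_m-p_n|$ otherwise. Then apply the Schwarz inequality to each part.

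We also need an identity. For four distinct slots $x,x',y,z$,

$$
(\mathbf s_x\times\mathbf s_{x'})\cdot(\mathbf s_y\times\mathbf s_z)=\tfrac14(q_{x'y}-q_{xy})+\tfrac14(q_{xz}-q_{x'z})+(q_{xy}q_{x'z}-q_{x'y}q_{xz}).\tag{28}
$$

Let $e=\langle xx'\rangle$. Each of the last two brackets has the form $p-\tau_ep\tau_e=2q_ep+2pq_e-4q_epq_e$, where $p$ is a projection bounded by $q_{xz}$ or $q_{x'z}$. Their averages are therefore $\lesssim\langle q_e\rangle+\sqrt{\langle q_e\rangle\langle q_{xz}+q_{x'z}\rangle}$.

We now compare $u$ on successive scales $2^k$, for $k_0\le k\le k_1$, with $k_0$ fixed and $2^{k_1+6}\le r<2^{k_1+7}$. Take a smooth function $\theta$ equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Let $a_k$ be the leading part of (7) at $|x|=2^k$, and define

$$
\psi_k=\theta(|x|/2^k)[a(x)-a_k],\qquad\mu_k=\Delta\psi_k,\qquad\phi_k=\psi_k-\psi_{k+1}+a_k-a_{k+1}.
$$

By (7), $\mu_k$ has total weight one, is supported at $|x|\sim2^k$, and is $O(4^{-k})$. The function $\phi_k$ is bounded, is constant for $|x|\le2^k$, vanishes for $|x|\ge2^{k+2}$, and has gradient $O(2^{-k})$. Summation by parts gives

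$$
\sum_x(\mu_k-\mu_{k+1})u=-\sum_e\nabla_e\phi_k\,\nabla_eu .
$$

Express $\nabla_eu$ through (28), averaging $y$ with the weights $w_y$ and $z$ uniformly over $2^{k+3}\le|z|\le2^{k+4}$. Let $\mathcal E_k$ be the part of $\mathcal E$ in $2^{k-1}\le|x|\le2^{k+5}$. By (2), with paths spread evenly over this ring, the mean of $\langle q_{xz}\rangle$ over $x$ and $z$ is $O(\mathcal E_k)$. The last two brackets of (28) thus contribute $O(\mathcal E_k)$.

The left side of (28) contributes a fixed multiple of $\sum_\nu\langle[\mathcal H_{ex},X^\nu]Y^\nu\rangle$. Here $\mathbf X=\sum_x\phi_k(x)\mathbf S_x$ and $\mathbf Y=\mathbf m\times\mathbf m_k$, with $\mathbf m_k$ the mean spin of the $z$ ring. Both commute with the impurity bonds. Bounding the double commutators bond by bond gives $c_X\lesssim1$ and $c_Y\lesssim4^{-k}$. Replacing $\mathcal H_{ex}$ by $\mathcal H$ costs $O(4^kT)$. By (27),

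$$
\Big|\sum_x(\mu_k-\mu_{k+1})u\Big|\lesssim\mathcal E_k+T^{1/2}+2^{-k}+4^kT .
$$

The sum of these bounds over $k$ is $O(\mathcal E+T^{1/2}\ln\beta+2^{-k_0}+r^2T)=O(2^{-k_0})+o(1)$.

At the outer end, $\sum\mu_{k_1}u=O(\mathcal E)$ by (2). At the inner end, $|\nabla_eu|\lesssim\langle q_e\rangle^{1/2}$, so $\sum\mu_{k_0}u$ differs from $u$ at a neighbor of the impurity by at most $C(k_0)\mathcal E^{1/2}$. Letting $T\to0$ and then $k_0\to\infty$, we obtain for each neighbor $\mathbf S_1$

$$
\langle\mathbf S_1\cdot\mathbf m\rangle\to S.\tag{29}
$$

### C. Impurity magnetization and short-range order

Put $\varepsilon=\max(T,|J'|)$. Let $F$ be a polynomial in $\mathbf m$, and $Y$ a polynomial in $\mathbf m$ and $\mathbf S_0$. The block is slow in the sense that

$$
\langle Y[\mathcal H,F]\rangle=o(\varepsilon).\tag{30}
$$

To prove this we may take $F$ and $Y$ Hermitian. The commutator of a bond energy with $\mathbf m$ is $O(r^{-3})$. A further commutator with $\mathbf m$ gives a factor $O(r^{-2})$, and there are $O(r^2)$ bonds. Hence $c_F\lesssim r^{-3}=T^{6/5}$, and the left side of (30) is at most $o(\varepsilon)+Cr^{-p}$ with $p=1$.

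Suppose this bound holds with some $p$ for all such polynomials. Since $\|[\mathcal H,\mathbf S_0]\|\lesssim\varepsilon$, we get $c_Y=2\langle Y[\mathcal H,Y]\rangle\lesssim\varepsilon+r^{-p}$. Then (27) improves $p$ to $(3+p)/2$. Three steps give $p=11/4$, and $r^{-11/4}=T^{11/10}$. This proves (30).

Now pass to any subsequence along which $\xi=4J'S/T$ converges in $[-\infty,\infty]$, together with all moments of $\mathbf m$, $\mathbf S_0$ and the four neighbors. The commutators of the components of $\mathbf m$ are $O(r^{-2})$. In the limit, $\mathbf m$ is therefore a classical random vector with $|\mathbf m|\le1$.

By (29), $|\mathbf m|=1$ and each neighbor is in the state of maximal projection along $\mathbf m$. This state is pure, so for given $\mathbf m$ the neighbors are uncorrelated with the impurity and have mean $S\mathbf m$.

Equilibrium states are characterized by the energy-entropy inequalities [16]

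$$
\beta\langle A^\dagger[\mathcal H,A]\rangle\ge\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}.
$$

Take for $A$ any polynomial in $\mathbf m$ and $\mathbf S_0$. By (23) and (30), the left side equals $\langle A^\dagger[-\xi\,\mathbf m\cdot\mathbf S_0,A]\rangle+o(1+|\xi|)$.

For finite $\xi$, the limiting inequalities say that, for given $\mathbf m$, the impurity is in the Gibbs state proportional to $e^{\xi\mathbf m\cdot\mathbf S_0}$. For infinite $\xi$, division by $|\xi|$ gives the corresponding ground-state condition. In either case the conditional mean of $\mathbf S_0$ is $b(\xi)\mathbf m$, where

$$
b(\xi)=\frac{d}{d\xi}\ln\sum_{j=-S'}^{S'}e^{j\xi}=S'B_{S'}(S'\xi)
$$

and $B_{S'}$ is the Brillouin function. The subsequence was arbitrary. Under (23), uniformly in the size of the lattice, we therefore have

$$
\overline S_0=\frac{\overline S_1}{S}\,b\Big(\frac{4J'S}T\Big)+o(1),\qquad
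\langle\mathbf S_0\cdot\mathbf S_1\rangle=S\,b\Big(\frac{4J'S}T\Big)+o(1).\tag{31}
$$

The same argument gives $\overline S_1=S\langle m^z\rangle+o(1)$. The neighbors thus have the magnetization of the host at distance $T^{-2/5}$. For $S'=1/2$,

$$
\overline S_0\simeq\frac{\overline S_1}{2S}\tanh\frac{2J'S}T,\qquad\langle\mathbf S_0\cdot\mathbf S_1\rangle\simeq\frac S2\tanh\frac{2J'S}T .
$$

Equation (31) gives in closed form the anomaly at $T\sim J'$ found numerically in Ref. [1]. It also proves, for this model, the picture of an impurity following a slow order parameter, which was used for antiferromagnets in Ref. [5].

No assumption on long-range order was made, so (31) holds in the isotropic crystal and on both sides of any Curie point within (23). The argument of $b$ contains the full spin $S$, and $\overline S_1$ enters only as a prefactor. The molecular-field formula [3], $\overline S_0=b(4J'\overline S_1/T)$, is therefore wrong at leading order when $|J'|\sim T$ and the host is partly demagnetized.

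## IV. Conclusions

We have obtained the low-temperature behavior of an impurity in the 2D Heisenberg ferromagnet directly from the spin Hamiltonian. In the fields (4), magnon interactions change the site magnetizations by at most $O_*(T^{5/2})$. The disturbance of the host is then given by (19), with the tail (21) and the total moment (22). In the range (23), the impurity magnetization and the impurity-host correlation function obey (31), however dense the magnons are.

The results are asymptotic, and we have not estimated their accuracy at the temperatures $T\sim0.3J$ used in Ref. [1]. For $H<T^{1+\delta}$ we have not determined the cloud, nor proved that $\overline S_1$ approaches the magnetization at infinite distance. The strongly coupled antiferromagnetic impurity and the antiferromagnetic host, both considered in Ref. [1], also lie outside the present proofs.
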